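\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cor}{\operatorname{cor}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\df}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\eps}{\varepsilon}

\title[Trace forms]{Trace forms of Galois extensions without a fourth root of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Min\'a\v c and Reichstein proved that the trace form $q$ of a Galois extension $L/K$ is Witt equivalent to a scaled Pfister form if $\sqrt{-1}\in K$. We show that if $[L:K]$ is a power of $2$, then $q\perp q$ is a Pfister form over every field $K$. If the cyclotomic extension of $K$ attached to the exponent of the group is cyclic, then $q$ itself is a sum of two scaled Pfister forms in the Witt ring. This hypothesis cannot be omitted. Under it, we classify the groups for which $q$ is always similar to a Pfister form. All results extend to arbitrary finite groups. We also determine which groups admit a non-hyperbolic trace form in positive characteristic.
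\end{abstract}

\maketitle

\section{Introduction}

All fields in this paper have characteristic $\ne2$. A $G$-Galois field extension $L/K$ carries the quadratic form $q_{L/K}(x)=\tr_{L/K}(x^2)$, and one would like to know how $G$ constrains this form. There are results for small groups \cite{dek}, for special Sylow $2$-subgroups \cite{bs}, over global fields \cite{cp,ccmt}, and over fields of small virtual cohomological dimension \cite{bmp}. The most general theorem known to us is due to Min\'a\v c and Reichstein \cite{mr}, who continued the work of Kang and Reichstein \cite{kr} and proved a conjecture of Epkenhans.

Let $G$ have even order and let $S$ be a Sylow $2$-subgroup, with Frattini subgroup $\Fr(S)$. Write $|S|=2^n$ and $[S:\Fr(S)]=2^r$.

\begin{thm}[{\cite[Theorem 1.2]{mr}}]\label{thm0}
If $\sqrt{-1}\in K$, then $\df{|S|}\otimes q_{L/K}$ is Witt equivalent to an $r$-fold Pfister form.
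\end{thm}

As noted in \cite{mr}, this fails for $\bbQ(\sqrt{2+\sqrt2})/\bbQ$. Our aim is to find what replaces it when $\sqrt{-1}\notin K$. There is a unique form $q^0_{L/K}$ of dimension $2^n$ such that $q_{L/K}$ is the sum of $[G:S]$ copies of $q^0_{L/K}$; see Lemma~\ref{lem.red}. We call it the \emph{reduced trace form}. Our first result holds over every field.

\begin{thm}\label{thm1}
Let $L/K$ be any $G$-Galois extension. Then

\smallskip
(a) $q^0_{L/K}\perp q^0_{L/K}$ is an $(n+1)$-fold Pfister form,

\smallskip
(b) $q^0_{L/K}$ lies in the $r$th power of the fundamental ideal of $W(K)$.
\end{thm}

To describe $q^0_{L/K}$ itself we need a condition familiar from the Grunwald--Wang theorem. Here $\zeta_e$ is a primitive $e$th root of unity.
\begin{equation}\tag{C}
\text{$K(\zeta_e)/K$ is cyclic, where $e$ is the exponent of $S$.}
\end{equation}

\begin{thm}\label{thm2}
Assume \textup{(C)}. Then there are an $n$-fold Pfister form $\pi$, an $r$-fold Pfister form $\tau$, and $c\in K^*$ such that
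\[ q^0_{L/K}=\df{|S|}\,\pi+\df c\,\tau \quad\text{and}\quad 2\tau=0\qquad\text{in } W(K).\]
They have the following properties.

\smallskip
(a) If $S$ has no cyclic quotient of order $4$, then $\tau$ is hyperbolic. Otherwise $\tau$ becomes $\pf{a_1,\dots,a_r}$ over $L^S$, where $L^{\Fr(S)}=L^S(\sqrt{a_1},\dots,\sqrt{a_r})$ and $\sqrt{a_1}$ lies in a cyclic quartic subextension of $L/L^S$.

\smallskip
(b) The form $\pi$ is divisible by $\df{1,1}$ unless $S$ is elementary abelian, and $c=|S|$ unless $\tau$ is divisible by $\df{1,1}$.
\end{thm}

We make three comments on this theorem. First, it contains Theorem~\ref{thm0}: if $\sqrt{-1}\in K$, then (C) holds and $\df{1,1}$ is hyperbolic.

Second, (C) also holds for all fields of positive characteristic, for all fields containing $\mathbb R$ or $\sqrt{-2}$, and for all fields whatsoever if $e\le4$. It cannot be dropped. In Section~\ref{sect.ex} we give a counterexample with $G=\bbZ/16$.

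Third, if $q^0_{L/K}$ is anisotropic, the theorem says that it is similar either to a Pfister form or to a twisted Pfister form in the sense of Hoffmann \cite{hoffmann}.

Our last main result determines the groups for which the term $\tau$ is needed.

\begin{thm}\label{thm3}
The following conditions on $G$ are equivalent:

\smallskip
(a) there is a $G$-Galois extension $L/K$ satisfying \textup{(C)} such that $q^0_{L/K}$ is not similar to a Pfister form,

\smallskip
(b) $S$ is not elementary abelian, and there are an abelian subgroup $A\triangleleft S$, an element $t$ and an odd integer $u$ such that $S=\df{A,t}$, $tat^{-1}=a^u$ for all $a\in A$, and either $u\equiv1\pmod 4$ or $[S:A]\ge4$.
\end{thm}

The groups with $u\equiv1\pmod4$ are the Iwasawa groups of \cite[Theorem 1.3]{mr}. Those with $u\equiv3\pmod4$ include new ones, the smallest being $\bbZ/4\rtimes\bbZ/4$.

The two parts of Theorem~\ref{thm1} are proved in Sections~\ref{sect.tr} and~\ref{sect.sigma}. Section~\ref{sect.tau} introduces the form $\tau$, and the proof of Theorem~\ref{thm2} is completed in Section~\ref{sect.main}. Section~\ref{sect.class} contains the proof of Theorem~\ref{thm3}. In Section~\ref{sect.appl} we classify the groups with a non-hyperbolic trace form in positive characteristic.

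\section{Transfers}\label{sect.tr}

We write $\pf{a_1,\dots,a_j}=\bigotimes\df{1,-a_i}$, and $I^j$ for the powers of the fundamental ideal. Equalities between forms are in the Witt ring, and $\cong$ denotes isometry. Cohomology has coefficients in $\bbZ/2$ unless stated otherwise. We put $\eps=(-1)$, so that $x^2=\eps x$ for $x\in H^1(K)$. When an element of $H^1(K)$ appears as an entry of a form, it stands for a representative in $K^*$.

Besides Springer's theorems and the basic properties of Pfister forms \cite{lam}, we use the following facts.

\begin{itemize}
\item A form in $I^j$ of dimension $<2^j$ is hyperbolic. One of dimension $2^j$ is similar to a Pfister form, so it is hyperbolic if it is isotropic (the Arason--Pfister Hauptsatz \cite[X.5]{lam}).
\item Scharlau transfers map $I^j$ into $I^j$ \cite[Satz 3.3]{arason}.
\item The form $\pf{a_1,\dots,a_j}$ is determined by its \emph{symbol} $(a_1)\cdots(a_j)\in H^j(K)$ \cite{ovv}.
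\item A form with an isometry $J$ such that $J^2=-1$ is divisible by $\df{1,1}$. Indeed, $v$ and $Jv$ are orthogonal and have the same length.
\end{itemize}

The next lemma is a standard odd degree descent; cf.\ \cite[\S6.1]{bs}. Put $K_1=L^S$. Since $[K_1:K]$ is odd, there is a Scharlau transfer $\lambda_*\colon W(K_1)\to W(K)$ with $\lambda_*(1)=1$.

\begin{lem}\label{lem.red}
The reduced trace form exists and is unique. Its Witt class is $\lambda_*(q_{L/K_1})$, and over $K_1$ it becomes isometric to $q_{L/K_1}$.
\end{lem}

\begin{proof}
Let $m=[G:S]$ and $q^0=\lambda_*(q_{L/K_1})$. Since $L\otimes_KK_1\cong L^m$, we have $(q_{L/K})_{K_1}=m\,q_{L/K_1}$. Applying $\lambda_*$ gives $q_{L/K}=mq^0$. Witt rings have no odd torsion, so this equation determines $q^0$, and $q^0_{K_1}=q_{L/K_1}$. By Springer's theorem $q^0$ is the class of a form of dimension $2^n$.
\end{proof}

From now on, unless stated otherwise, $G=S$ is a $2$-group and $q=q_{L/K}$. Put $V=H^1(G)\subset H^1(K)$, so that $\dim V=r$. A subscript $T$, as in $q_T$, $V_T$ or $r_T$, refers to the extension $L/L^T$.

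Let $0\ne\chi\in V$, $H=\ker\chi$, and $M=L^H=K(\alpha)$ with $\alpha^2\in K$. We have two transfers $W(M)\to W(K)$: the map $\tr$ induced by the trace, and $\tr_\alpha(\varphi)=\tr(\df\alpha\varphi)$. They satisfy $\tr\df1=\df2\df{1,\chi}$ and $\tr_\alpha\df1=0$. For $b\in H^1(M)$, the binary forms $\tr\df b$ and $\tr_\alpha\df b$ have determinants $\chi+\Cor b$ and $\eps+\Cor b$. Moreover,
\begin{equation}\label{e.tr}
\tr\varphi-\tr_\alpha\varphi=\tr(\pf\alpha\varphi)\in I^{j+1}(K)\qquad\text{for }\varphi\in I^j(M).
\end{equation}
We shall compare $q=\tr q_H$ with
\[\sigma=\tr_\alpha q_H\colon\ x\mapsto\tr_{L/K}(\alpha x^2).\]

\begin{proof}[Proof of Theorem~\ref{thm1}(a)]
For $g\notin H$ we have $\sigma(gx)=-\sigma(x)$, so $2\sigma=0$. By induction on $n$, starting with the trivial group, $2q_H\in I^n(M)$. Then \eqref{e.tr} gives $2q=2q-2\sigma\in I^{n+1}(K)$. The form $q\perp q$ has dimension $2^{n+1}$ and represents both $2^n$ and $2^{n+1}$, one of which is a square. Hence it is a Pfister form. For an arbitrary finite group, apply Lemma~\ref{lem.red} and Springer's theorem.
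\end{proof}

\section{Quadratic relations}\label{sect.tau}

Let $R$ be the kernel of $S^2V\to H^2(G)$. Its elements vanish in $H^2(K)$. We view $S^2V$ as the space of quadratic forms on $G/\Fr(G)$. Then $R$ consists of the forms $g\mapsto f(g^2)$, where $f$ is a character of $\Fr(G)/\Fr_2(G)$ and $\Fr_2(G)=\Fr(G)^2[\Fr(G),G]$. The space $R$ determines $G/\Fr_2(G)$. The \emph{alternating part} of $Q\in S^2V$ is its image in $\Lambda^2V$, and it vanishes exactly when $Q$ is a square. The group $G$ is \emph{powerful} \cite{lm}, that is, $[G,G]\subset G^4$, exactly when $R$ consists of squares.

Call $d\in V$ \emph{liftable} if $d\ne0$ and $d^2\in R$. This means that $d$ lifts to a surjection $\psi\colon G\to\bbZ/4$. In this case $\eps d=0$, so $2\pf d=0$. The restriction of $\psi$ to $\ker d$ is a character $\theta$ of order $2$ with $\Cor\theta=d$. Changing $\psi$ adds an arbitrary element of $V$ to $\theta$.

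For $H=\ker\chi$, the Gysin sequence shows that $\ker(H^2(G)\to H^2(H))=\chi V$, and that
\begin{equation}\label{e.gysin}
0\to V/\chi\to V_H\xrightarrow{\ \Cor\ }\{v\in V\mid \chi v\in R\}\to0
\end{equation}
is exact. An element $b\in V_H$ is $G$-invariant exactly when $\Cor b\in\Span(\chi)$. So $V_H^G$ is $V/\chi\oplus\Span(\theta)$ if $\chi$ is liftable, and is $V/\chi$ otherwise. The liftable characters of $H$, together with $0$, form a $G$-stable subspace. Hence if $H$ has a liftable character, it has an invariant one.

\begin{lem}\label{lem.h3}
If a quotient $P$ of $G$ is cyclic of order $\ge4$ or generalized quaternion, then $H^3(P)\to H^3(K)$ is zero.
\end{lem}

\begin{proof}
Let $Z\subset P$ have order $2$, with non-trivial character $v$. Corestriction from $Z$ to $P$ is onto on $\hat H^{-1}$, and hence on $H^3$ by periodicity. In $H^3(K)$ we have $\Cor(v^3)=\eps^2\Cor v$. The character $\Cor v\colon g\mapsto v(g^{|P|/2})$ is liftable or zero, so $\eps$ kills it.
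\end{proof}

We shall use Serre's formula \cite{serre}: for an \'etale algebra of discriminant $d$, the class $w_2$ of the trace form is $w_2$ of the permutation representation plus $(2)d$.

\begin{lem}\label{lem.c}
Let $\chi=d$ be liftable. Then $\tr_\alpha\df\theta$ is similar to $\pf d$, and $\tr\df\theta\cong\df{c,c}$ for some $c\in K^*$. If \textup{(C)} holds and $\theta$ is a liftable character of $H$, then $\eps\,(c)=du$ for some $u\in V$.
\end{lem}

\begin{proof}
The first two assertions follow from the determinants. The quartic field $M(\sqrt\theta)$ therefore has trace form $\df{1,d,c,c}$. By Serre's formula $\eps\,(c)=\psi^*\beta+(2)d$, where $\beta$ generates $H^2(\bbZ/4)$. The class $\psi^*\beta$ restricts to $\theta^2$ on $H$. If $\theta$ is liftable, it follows that $\psi^*\beta\in dV$. Also $G$ then has an element of order $8$, so (C) makes one of $-1$, $2$, $-2$ a square in $K$. In the first case $\eps=0$, and in the other two $(2)d=0$.
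\end{proof}

For a subspace $W\subset V$ with basis $(w_i)$, put
\[\rho(W)=\bigotimes_i\df{1,w_i}=\sum_{w\in W}\df w.\]
If $G$ has no liftable character, put $\tau=0$. Otherwise put
\[\tau=\pf d\,\rho(W),\]
where $d$ is liftable and $V=\Span(d)\oplus W$. Since $\eps d=0$, multiplication by $d$ defines maps
\begin{equation}\label{e.wedge}
\Lambda^j(V/d)\to H^{j+1}(K).
\end{equation}
The symbol of $\tau$ is the product of the elements of any basis of $V$ containing $d$. Thus $\tau$ does not depend on the choices. We have $2\tau=0$, and $\df v\tau=\tau$ for all $v\in V$.

\begin{lem}\label{lem.rel}
Suppose $\tau\ne0$, and let $d$ be liftable. Then the maps \eqref{e.wedge} are injective. If $G$ is not powerful, then $d$ is its only liftable character, and every element of $R$ has the form $y(y+d)$ or $y(y+d)+d^2$ with $y\in V$.
\end{lem}

\begin{proof}
The map in top degree is injective, and multiplication into the top degree of an exterior algebra is a perfect pairing. This gives injectivity. Hence every $Q\in R$ has the form $dy+z^2$.

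Suppose $y\notin\Span(d)$. In $H^*(K)$ we have $\eps z=dy\ne0$ and $dyz=\eps^2z=\eps dy=0$. So $z\in\{y,y+d\}$, and $Q$ has the stated form. A second liftable character would also divide $d\wedge y$. This would give $y^2\in R$, and then $dy\in R$, which is impossible.
\end{proof}

We call $G$ (more precisely, $L/K$) \emph{twisted} if $\tau\neq0$ and $G$ is not powerful. In this case $dy=\eps y$ for some $y\notin\Span(d)$, so $\tau$ is divisible by $\df{1,1}$.

\begin{lem}\label{lem.her}
Let $d$ be liftable and let $H=\ker\chi$.

\smallskip
(a) If $\chi\ne d$, then $\tr\tau_H=\df2\tau$.

\smallskip
(b) If $\chi=d$ and $\tau\ne0$, then $V_H=V/d\oplus\Span(\theta)$ and $H$ is powerful. Moreover, either $H$ is elementary abelian or $\tau_H\ne0$.
\end{lem}

\begin{proof}
(a) Write $V=\Span(\chi,d)\oplus W$ and $V_H=V/\chi\oplus B$. Then
\[\tr\tau_H=\sum_{b\in B}\pf d\,\rho(W)\tr\df b.\]
The term $b=0$ is $\df2\tau$. The term of $b$ vanishes if $\chi+\Cor b\in\Span(d)+W$, and is similar to $\tau$ otherwise. This settles the case $\tau=0$. If $\tau\ne0$ and $b\ne0$, then $\Cor b\in\{\chi,\chi+d\}$ by \eqref{e.gysin} and Lemma~\ref{lem.rel}, so the term vanishes.

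(b) The first assertion follows from \eqref{e.gysin} and Lemma~\ref{lem.rel}. Write an element of $R_H$ as $Q=\lambda\theta^2+\theta y+Q_0$, with $\lambda\in\bbF_2$, $y\in V/d$ and $Q_0\in S^2(V/d)$. In $H^*(K)$ we get $0=\Cor Q=dy$, so $y=0$. Then $0=\Cor(\theta Q)=dQ_0$, so $Q_0$ is a square. Thus $H$ is powerful. If $R_H\ne0$, then $H$ has a liftable character, and the symbol of $\tau_H$ corestricts to that of $\tau$.
\end{proof}

\section{$2$-groups of similitudes}\label{sect.sigma}

The group $G$ acts on $(L,\sigma)$ by similitudes with multiplier $(-1)^\chi$. We use this action to discard hyperbolic pieces, as Serre's lemma \cite[Lemma 2.1]{mr} does for isometries. The reduction to groups without a normal four-group goes back to Roquette \cite{roquette}.

For $N\triangleleft G$ with $N\subset H$, let $L_N$ be the sum of the irreducible $K[G]$-submodules of $L$ whose kernel meets $H$ in $N$. The projections onto the subfields $L^N$ are self-adjoint for $\sigma$. So $\sigma$ is the orthogonal sum of its restrictions $\sigma_N$ to the spaces $L_N$. Write $\bar G=G/N$ and $\bar H=H/N$.

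\begin{lem}\label{lem.roq}
If $\sigma_N\ne0$, then all involutions of $\bar G$ lie in $\bar H$, and $\bar G$ is cyclic of order $\ge4$, generalized quaternion or semidihedral.
\end{lem}

\begin{proof}
The two eigenspaces of an involution outside $\bar H$ would be totally isotropic. So there is no such involution, and $\bar G$ acts faithfully on each irreducible constituent of $L_N$. Hence its center is cyclic, and $L_N$ is the $(-1)$-eigenspace in $L^N$ of the central involution $z$.

Suppose $\df{z,y}$ is a normal four-group. Choose $g$ outside both $\bar H$ and the centralizer of $y$. The two eigenspaces of $y$ in $L_N$ are orthogonal, and $g$ interchanges them while changing the sign of $\sigma$. So $\sigma_N=0$, a contradiction. Now apply \cite[Theorem 5.4.10]{gor}. Dihedral groups are excluded because they are generated by involutions.
\end{proof}

Let $\bar G$ be one of the groups in the lemma, and put $U=H^1(\bar G)\subset V$. For $w\in V$, let $N_w$ be the kernel of the surjection $G\to\bar G$, $g\mapsto\bar gz^{w(g)}$. Then $L_{N_w}=\sqrt w\,L_N$, and $N_w=N$ exactly when $w\in U$. So these pieces fall into families, and the sum of the family of $N$ is
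\begin{equation}\label{e.family}
\sigma_N\,\rho(W),\qquad V=U\oplus W.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm1}(b)]
The form $\sigma_N$ has dimension $|\bar G|/2$. If $\bar G$ is cyclic, then $\dim U=1$ and $\sigma_N\in I$. Otherwise $\dim U=2$, and an element of $\bar H$ with square $z$ shows that $\sigma_N$ is divisible by $\df{1,1}$, so $\sigma_N\in I^2$. By \eqref{e.family}, $\sigma\in I^r$. By induction $q_H\in I^{r-1}(M)$, so $q\in I^r$ by \eqref{e.tr}. For an arbitrary finite group, apply Lemma~\ref{lem.red}.
\end{proof}

\begin{lem}\label{lem.small}
If $\bar G$ is the quaternion group $Q_8$, then $\sigma_N$ is similar to $\pf{-1,\chi}$. If \textup{(C)} holds and $\sigma_N\ne0$, then $\bar G$ is $\bbZ/4$ or $Q_8$.
\end{lem}

\begin{proof}
Let $x$ generate a largest cyclic subgroup of $\bar G$, of order $2^j$. For $Q_8$ we choose $x\in\bar H$. Put $J=x^{2^{j-2}}$, so that $J^2=-1$ on $L_N$. The eigenvalues $\zeta$ of $x$ on $L_N$ are the primitive $2^j$th roots of unity.

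\smallskip
\emph{Case 1: $\bar G=\df x$ and $j\ge3$.} The form $\sigma$ pairs the eigenvalue $\zeta$ only with $-\zeta^{-1}$. So $\sigma_N=0$ unless $\zeta\mapsto-\zeta^{-1}$ is an automorphism of $K(\zeta)/K$. Assume that it is. It moves $\sqrt{-1}$, so by (C) it generates the Galois group. Thus $-1$ is the norm of $\zeta$ from $K(\zeta)=K(\sqrt{-1})$, and $4=0$ in $W(K)$.

Now $L_N$ is an orthogonal sum of components indexed by the pairs $\{\zeta,-\zeta^{-1}\}$. Each is divisible by $\df{1,1}$, because $J\in\bar H$. Multiplication by $\alpha$ interchanges them in pairs. So $\sigma_N$ is a multiple of $2\df{1,\chi}$. As $\chi$ is liftable, $2\df{1,\chi}=4=0$.

\smallskip
\emph{Case 2: $\bar G$ is not cyclic and $x\notin\bar H$.} Here $j\ge3$, and $\sigma_N$ is, up to a scalar, the transfer of the analogous form for the cyclic extension with group $\df x$. It vanishes by Case 1.

\smallskip
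\emph{Case 3: $\bar H=\df x$.} By Lemma~\ref{lem.roq} we may assume that $\bar G$ is generalized quaternion. Pick $t\notin\bar H$, so that $t^2=-1$ and $tJ=-Jt$ on $L_N$. Let $P\subset L_N$ be a $\bar G$-stable $M$-plane on which $q_H$ is non-degenerate. We claim that $\sigma|_P$ is similar to $\pf{-1,\chi}$.

Choose $v\in P$ with $\mu=q_H(v)\ne0$, and write $tv=(p+p'J)v$ with $p,p'\in M$. Denote conjugation in $M/K$ by a bar. The equation $t^2=-1$ gives $\bar pp'=\bar p'p$ and $p\bar p+p'\bar p'=-1$. So $(p,p')=\nu(a,a')$ with $\nu\in M$, $a,a'\in K$ and $\nu\bar\nu(a^2+a'^2)=-1$. From $\bar\mu=q_H(tv)=\mu\nu^2(a^2+a'^2)$ we get $\overline{\mu\nu}=-\mu\nu$. Hence $\mu\bar\mu\in\alpha^2(a^2+a'^2)K^{*2}$. The form $\sigma|_P\cong\df{1,1}\otimes\tr_\alpha\df\mu$ is similar to $\pf{-1,\mu\bar\mu}$, and the claim follows. Taking $P=L_N$ settles the case of $Q_8$.

Let $j\ge3$. This time $\sigma$ pairs $\zeta$ with $\zeta^{-1}$. As in Case 1, either $\sigma_N=0$ or inversion generates the Galois group of $K(\zeta)/K$. In the latter case the components indexed by $\{\zeta,\zeta^{-1}\}$ are planes as in the claim. Choose $b\in U$ with $b(x)\ne0$. Multiplication by $\sqrt b$ interchanges the components in pairs, so $\sigma_N$ is a multiple of $\pf{-1,\chi}\df{1,b}$. The symbol of this form is $\chi^2b+\chi^3$, which vanishes by Lemma~\ref{lem.h3}.
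\end{proof}

The families with $\bar G\cong Q_8$ correspond to the \emph{quaternion relations}
\[Q=\chi^2+\chi y+y^2\in R,\qquad y\notin\Span(\chi).\]
The sum of such a family is similar to $\sigma_Q=\pf{-1,\chi}\rho(W)$, where $V=\Span(\chi,y)\oplus W$.

\begin{cor}\label{cor.sigma}
Assume \textup{(C)}.

\smallskip
(a) If $\chi$ is liftable and $V=\Span(\chi)\oplus W$, then $\sigma=\df{|H|}\rho(W)\tr_\alpha\df\theta$. The right side is similar to $\tau$.

\smallskip
(b) Suppose $G$ has no liftable character. If $\sigma=0$, then every $\sigma_Q$ is zero. If $\sigma\ne0$, then $\sigma$ is a scalar multiple of some $\sigma_Q$, and $V_H=V/\chi$.
\end{cor}

\begin{proof}
(a) Here $\pf{-1,\chi}=0$. There is one family with $\bar G\cong\bbZ/4$, and it contains $L_N=\sqrt\theta\,M$.

(b) A quaternion relation gives $\chi y=\eps(\chi+y)$ in $H^2(K)$, and hence $\eps^2\chi=\eps^2y=\eps\chi y=0$. So the symbol of $\sigma_Q$ is $\eps\chi w_3\cdots w_r$ for any basis $\chi,y,w_3,\dots,w_r$ of $V$. Suppose $\sigma_Q\neq0$. Then $\eps\chi w\ne0$ for all $w\notin\Span(\chi,y)$. Therefore $Q$ is the only quaternion relation, and $\chi w\notin R$ for these $w$. Nor is $\chi w\in R$ for $0\ne w\in\Span(\chi,y)$, because $\chi w$ or $\chi w+Q$ is a non-zero square. Now use \eqref{e.gysin}.
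\end{proof}

\section{Conclusion of the proof of Theorem~\ref{thm2}}\label{sect.main}

In this section we assume (C). Put $\phi=\df c\tau$ if $G$ is twisted, with $c$ as in Lemma~\ref{lem.c}, and $\phi=\df{|G|}\tau$ otherwise. In the twisted case $\df{c,c}$ is determined up to a scalar in $V$ and $\tau$ is divisible by $\df{1,1}$, so $\phi$ is well defined.

\begin{prop}\label{prop.main}
We have $q\equiv\phi\pmod{I^n}$.
\end{prop}

The proof is by induction on $n$. The next lemma supplies a suitable subgroup.

\begin{lem}\label{lem.choice}
A non-trivial $2$-group $G$ with no liftable character has a maximal subgroup that is not twisted.
\end{lem}

\begin{proof}
Suppose all maximal subgroups are twisted. For $0\ne v\in V$, the liftable character of $\ker v$ is invariant, so it lies in $V/v$. Hence some $Q_v\in R$ restricts to a non-zero square on the hyperplane $v=0$.

By Lemma~\ref{lem.rel}, the restriction of any $Q\in R$ to any hyperplane depends on at most two variables. A form whose alternating part has rank $\ge4$ restricts to $xy+z^2$ on some proper $3$-dimensional subspace, so it cannot lie in $R$. As $R$ contains no non-zero square, it embeds in $\Lambda^2V$ as a space of decomposable vectors. Such a space either lies in $\chi\wedge V$ for some $\chi\neq0$, or equals $\Lambda^2U$ with $\dim U=3$.

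In the first case, $Q_v$ has alternating part $\chi\wedge v$ for each $v\notin\Span(\chi)$, and $Q_v\ne\chi v$. So $\dim R=r-1$ and $R\cap\chi V=0$. For $H=\ker\chi$ it follows that $V_H=V/\chi$ and that $R$ restricts onto the space of all squares. Every non-zero element of $V_H$ is then liftable, so $H$ is not twisted.

In the second case $U=V$, since each $v$ divides the alternating part of $Q_v$. For each $v\ne0$, the image of $R$ in $S^2(V/v)$ contains a non-square and exactly one non-zero square, so it has dimension $2$. Hence there is exactly one $v'\ne0$ with $vv'\in R$, and $v'\ne v$. This pairs off the seven non-zero elements of $V$, which is absurd.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.main}]
The case $n=0$ is trivial. For any maximal subgroup $H=\ker\chi$, induction gives $q_H-\phi_H\in I^{n-1}(M)$. Transferring and using \eqref{e.tr}, we obtain
\begin{gather}
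q\equiv\tr\phi_H\quad\text{and}\quad\sigma\equiv\tr_\alpha\phi_H\pmod{I^{n-1}},\label{e.weak}\\
q\equiv\tr\phi_H+\sigma-\tr_\alpha\phi_H\pmod{I^n}.\label{e.strong}
\end{gather}
We start with two observations.

\smallskip
(i) \emph{If $\sigma=0$, $H$ is powerful, $\tau_H\neq0$ and $\tr\tau_H$ is isotropic, then $q\in I^n$.} Indeed, $r_H\le n-2$. So $\tr_\alpha\tau_H\in I^{r_H+1}$ by \eqref{e.weak}, and $\tr\tau_H\in I^{r_H+1}$ by \eqref{e.tr}. Both forms have dimension $2^{r_H+1}$. Both are isotropic, the first because $\tau_H$ represents $1$. So both vanish, and \eqref{e.strong} applies.

\smallskip
(ii) \emph{Let $b^2+\chi u\in R$ with $b,u\notin\Span(\chi)$. Write $V=\Span(\chi,b)\oplus W$, with $u\in W$ if $u\notin\Span(\chi,b)$. Then $\df{1,\chi}\pf b\rho(W)$ equals $\pf{-1,\chi}\rho(W)$ if $u=b+\chi$, and is zero otherwise.} Indeed, $\eps b=\chi u$. This gives $(\chi+\eps)b=\eps\chi$ if $u=b+\chi$, and $(\chi+\eps)b=0$ if $u=b$. In all cases it gives $(\chi+\eps)b(u+\eps)=0$.

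\medskip
\emph{Case 1: $G$ has a liftable character $d$.} Take $\chi=d$. By Corollary~\ref{cor.sigma}(a), $\sigma$ is a scalar multiple of $\tau$.

Suppose for the moment that $H$ is powerful and not elementary abelian. Choose an invariant liftable $b\in V_H$, in $V/d$ if possible. If this is not possible, change $\psi$ so that $b=\theta$. Let $\tau'=\pf b\rho(W')$, where $V_H^G=\Span(b)\oplus W'$. This is a subform of $\tau_H$. We claim that
\begin{equation}\label{e.claim}
\df{|H|}\tr_\alpha\tau'=\sigma,\qquad \tr\tau'\text{ is isotropic},\qquad \df{|H|}\tr\tau'=\phi\ \text{ if }\tau\ne0.
\end{equation}

First let $b$ come from $V$. Then $b^2+du\in R$ for some $u\in V$. Choose a complement $W$ of $\Span(d,b)$ as in (ii). We have $\tau'\cong\df{1,\theta}\pf b\rho(W)$, so
\[\tr\tau'\cong\df2\df{1,d}\pf b\rho(W)\ \perp\ \df{c,c}\pf b\rho(W).\]
If $u\in\Span(d)$, then $b$ is liftable in $G$, so $G$ is not twisted. The first summand is then $\df2\tau$ and the second is hyperbolic. If $u\notin\Span(d)$, the first summand is hyperbolic by (ii). If moreover $\tau\ne0$, then $G$ is twisted and $\eps b=db$ by Lemma~\ref{lem.rel}, so the second summand is $\df c\tau$.

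Next let $b=\theta$. Then $G$ is not twisted, since a non-zero relation $y(y+d)$ would allow the choice $b=y$. We have $\tau'\cong\pf\theta\rho(W)$ with $V=\Span(d)\oplus W$. By Lemma~\ref{lem.c},
\[\tr\pf\theta=\df2\bigl(\pf{-1,c}-\pf d\bigr)=\df2\bigl(\pf{d,u}-\pf d\bigr)=-\df2\df u\pf d\]
with $u\in V$. So $\tr\tau'=\df2\tau$, and $\tr\tau'$ is isotropic because it has twice the dimension of $\tau$. In both cases the first assertion of \eqref{e.claim} follows from Corollary~\ref{cor.sigma}(a), since $2\tr_\alpha\df\theta=0$. This proves \eqref{e.claim}.

Now suppose $\tau\ne0$. By Lemma~\ref{lem.her}(b), $H$ is powerful and $V_H=V_H^G$. If $H$ is elementary abelian, then $n=r+1$, and \eqref{e.strong} gives $q\equiv\sigma\equiv\phi\pmod{I^{n}}$. Otherwise $\tau'=\tau_H$, and we conclude by \eqref{e.strong} and \eqref{e.claim}.

Suppose $\tau=0$, so that $\sigma=0$. If $\tau_H=0$, use \eqref{e.strong}. If $\tau_H\ne0$ and $H$ is powerful, use (i) and \eqref{e.claim}. There remains the case where $H$ is twisted. Then $\dim R_H\ge2$, so $r_H\le n-3$. Choose another maximal subgroup $T$ of $G$. The map $\psi$ is surjective on $T$, so $\phi_T$ is $\df{|T|}\tau_T$ or $\df c\tau_T$ with the same $c\in K^*$. By Lemma~\ref{lem.her}(a) and \eqref{e.weak} for $T$, we get $q\in I^{n-1}$. By \eqref{e.weak} for $H$, both transfers of $\phi_H$ lie in $I^{n-1}$. They have dimension at most $2^{n-2}$, so they vanish, and $q\in I^n$ by \eqref{e.strong}.

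\medskip
\emph{Case 2: $G$ has no liftable character.} We must show that $q\in I^n$. Choose $H$ as in Lemma~\ref{lem.choice}, so that $\phi_H=\df{|H|}\tau_H$.

Suppose $\sigma=0$. By \eqref{e.strong} we may assume $\tau_H\ne0$, so $H$ is powerful. An invariant liftable character of $H$ comes from some $b\in V$, and $b^2+\chi u\in R$ with $u\notin\Span(\chi)$. Then $\tr\tau_H$ has the subform $\df2\df{1,\chi}\pf b\rho(W)$. This subform is hyperbolic by (ii) and Corollary~\ref{cor.sigma}(b), so (i) applies.

Suppose $\sigma\ne0$. Then $\sigma$ is a scalar multiple of $\sigma_Q$ for some $Q=\chi^2+\chi y+y^2$, and $V_H=V/\chi$. So $\phi_H$ is defined over $K$, and $\tr_\alpha\phi_H=0$. By \eqref{e.weak}, $\sigma\in I^{n-1}$, which forces $n=r+1$. Hence $R_H=\Span(y^2)$ and $\tau_H=\pf y\rho(W)$. By (ii), $\tr\phi_H$ is also a scalar multiple of $\sigma_Q$. Now \eqref{e.strong} gives $q\in I^{r+1}=I^n$.
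\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
First let $G=S$. If $\tau=0$, then $q\in I^n$ represents $|G|$, so $q\cong\df{|G|}\pi$ with $\pi$ a Pfister form. If $G$ has an element of order $4$, then $q$ has a subform similar to $\df{1,1}$, and so $\pi$ is divisible by $\df{1,1}$.

If $\tau\ne0$, then $q$ has a subform $\eta\df{1,b}$ such that $\phi=\eta\pf b$. In the powerful case take the subspace $L^{\Fr(G)}$, with $b=d$ and $\eta=\df{|G|}\rho(W)$, where $V=\Span(d)\oplus W$. In the twisted case take the subspace $\sqrt\theta\,L^{\Fr(G)}$, with $0\neq b(b+d)\in R$ and $\eta=\df{c,c}\rho(W)$, where $V=\Span(d,b)\oplus W$. Replace this subform by $\eta\df{1,1}$. The resulting form has dimension $2^n$, has class $q+\phi=q-\phi\in I^n$, and represents $|G|$. So it is $\df{|G|}\pi$, where $\pi$ is a Pfister form divisible by $\df{1,1}$.

Now let $G$ be arbitrary, and write $q_{L/K_1}=\df{|S|}\pi_1+\phi_1$ as above. Let $F$ be a field factor of $K_1\otimes_KK_1$. The two images of $\phi_1$ in $W(F)$ are both congruent to $q^0_{L/K}$ modulo $I^n(F)$. We claim that they are equal, and may assume $\phi_1\neq0$. If $n\ge r+2$, their difference has dimension $<2^n$. If $n=r+1$, then $S$ is powerful and both images represent $|S|$, so their difference is isotropic of dimension $2^n$. The Hauptsatz proves the claim.

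Base change and the projection formula now give $(\lambda_*\phi_1)_{K_1}=\phi_1$. Hence also $(\lambda_*\pi_1)_{K_1}=\pi_1$. We have $\lambda_*\pi_1\in I^n$ and $\lambda_*\phi_1\in I^r$. By Springer's theorem, the first is the class of an $n$-fold Pfister form and the second is the class of a scaled $r$-fold Pfister form. The properties in (a) and (b) descend from $K_1$ by the same theorem, since a Pfister form is divisible by $\df{1,1}$ exactly when $\sqrt{-1}$ splits it.
\end{proof}

\section{Proof of Theorem~\ref{thm3}}\label{sect.class}

\subsection*{(a) $\Longrightarrow$ (b)}
By Theorem~\ref{thm2} we may assume that $G=S$ and $\tau\ne0$. In particular, $G$ is not elementary abelian. We use the following consequence of the theorems of Iwasawa \cite{iwasawa} and Lubotzky--Mann \cite{lm}; see \cite[Theorem 1.3 and Lemma 4.3]{mr}.

\smallskip
(I) \emph{If every subgroup of a $2$-group $P$ is powerful, then $P=\df{B,h}$, where $B$ is abelian and $hbh^{-1}=b^{1+2^m}$ for all $b\in B$, with $m\ge2$. If $P/P^{2^l}$ is abelian, one can take $m\ge l$.}

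\smallskip
For powerful $G$ it therefore suffices to prove the next lemma.

\begin{lem}\label{lem.pow}
If $G$ is powerful and $\tau\ne0$, then every subgroup of $G$ is powerful.
\end{lem}

\begin{proof}
By induction and Lemma~\ref{lem.her}, it is enough to show that $H=\ker\chi$ is not twisted when $\chi\ne d$. Suppose $y(y+d)\in R_H$ with $y\notin\Span(d)$. If $y$ comes from $V$, then $R$ contains a non-square $y(y+d)+\chi u$, which is impossible. Otherwise \eqref{e.gysin} shows that $\Cor y=\chi$ and that $\chi$ is liftable. Then $0=\Cor(y^2+yd)=\chi d$ in $H^2(K)$, contrary to Lemma~\ref{lem.rel}.
\end{proof}

\begin{prop}
If $G$ is twisted, then it satisfies condition (b) with $u\equiv3\pmod4$ and $[G:A]\ge4$.
\end{prop}

\begin{proof}
If $\Fr_2(G)=1$, the description of $R$ in Lemma~\ref{lem.rel} shows that $G=A\rtimes\bbZ/4$, where $A$ is abelian of exponent $4$ and a generator acts by inversion.

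Otherwise choose a central involution $z\in\Fr_2(G)$. The group $\bar G=G/\df z$ has the same $V$, $R$ and $\tau$. By induction $\bar G=\df{\bar A,\bar t}$, where $\bar t$ acts on $\bar A$ by a power $u>0$ with $u\equiv3\pmod4$, and $[\bar G:\bar A]=2^k\ge4$. The element $\bar t^{2^k}\in\bar A$ is central, so it has order at most $2$. If it is not in $\bar A^2$, it generates a direct factor of $\bar A$, and we replace $\bar A$ by a complement. So we may assume $\bar t^{2^k}\in\bar A^2$. Then $\bar A\cap\Fr(\bar G)=\bar A^2$ and $H^1(\bar A)=V/d$.

Let $A\subset G$ be the preimage of $\bar A$, let $t$ lift $\bar t$, and put $D=A^2\df z$. Then $D$ is central in $A$ and contains $[G,G]$. Since $tat^{-1}\in a^u\df z$ for $a\in A$, the element $t$ acts on $D$ by the power $u$, and $t^2$ acts on $A$ by the power $u^2$. If $d(g)\ne0$, then $g^{2^k}$ lies in $D$ and is fixed by $g$. Hence
\begin{equation}\label{e.order}
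g^{2^{k+1}}=1\qquad\text{whenever }d(g)\ne0.
\end{equation}
Put $s=t^{2^{k-1}}$, and let $2^l$ be the exact power of $2$ dividing $u^{2^{k-1}}-1$, so that $l\ge3$. As $s^2\in D$, we have $a^{2^{l+1}}=1$ and $sas^{-1}=a^{1+2^l}$ for all $a\in A$.

\smallskip
\emph{Step 1: if $A$ is not abelian, then $z\in A^{2^l}$.} Suppose $z\notin A^{2^l}$. Choose $Q\in S^2V$ whose polar form on $\bar A/\bar A^2$ is the commutator pairing of $A$. By Lemma~\ref{lem.rel}, $dQ\ne0$ in $H^3(K)$. Let $\gamma\in H^2(\bar G)$ be the class of $G$, and let $\beta$ be the inflation of the generator of $H^2(\bar G/\bar A)$. Consider the central extension $G^*$ of $\bar G$ by $\df z$ with class
\[\gamma^*=\gamma+Q+dy+\lambda\beta\qquad(y\in V,\ \lambda\in\bbF_2).\]
The preimage $A^*$ of $\bar A$ is abelian and does not depend on $y$ or $\lambda$. Adding a bilinear cocycle representing $Q$ does not change $2^l$th powers, so $z\notin(A^*)^{2^l}$. Hence there is a homomorphism $f\colon A^*\to\bbZ/2^l$ with $f(z)=2^{l-1}$.

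Let $t_*\in G^*$ lift $\bar t$. The term $dy$ multiplies $t_*at_*^{-1}$ by $z^{y(a)}$, so we can choose $y$ such that $t_*$ acts on $A^*$ by the power $u$. Then $t_*^{2^k}$ has order at most $2$. The term $\beta$ multiplies it by $z$, so we can choose $\lambda$ such that $f(t_*^{2^k})=0$.

Now $at_*^j\mapsto f(a)$ is a crossed homomorphism $G^*\to\bbZ/2^l$, where $t_*$ acts by $u$. Its reduction modulo $2^{l-1}$ factors through $\bar G$, and $\gamma^*$ is the image of this reduction under the connecting map. Since $u^{2^k}\equiv1\pmod{2^{l+1}}$, there is also an exact sequence of $\bar G$-modules
\[0\to\bbZ/4\to\bbZ/2^{l+1}\to\bbZ/2^{l-1}\to0.\]
So $\gamma^*$ lifts to $H^2(\bar G,\bbZ/4)$, where $\bar t$ acts by $-1$. This means that $\Sq^1\gamma^*=d\gamma^*$. Pass to $H^*(K)$. There $\gamma=0$, the operation $\Sq^1$ kills $\beta$ and all products of two classes of degree $1$, $d^2=0$, and $d\beta=0$ by Lemma~\ref{lem.h3}. We obtain $dQ=0$, a contradiction.

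\smallskip
\emph{Step 2: $A$ can be replaced by an abelian subgroup.} Suppose $A$ is not abelian. As $A\subset\ker d$, all its subgroups are powerful by Lemmas~\ref{lem.her}(b) and~\ref{lem.pow}. By Step 1 and (I), $A=\df{B,h}$, where $B$ is abelian and $h$ acts on $B$ by the power $1+2^l$, just as $s$ does. Also $h\notin BD$. So $\df{B,D,hs}$ is abelian and normal of index $2^k$, and the quotient is generated by $t$. We replace $A$ by this subgroup.

\smallskip
\emph{Step 3: $t$ can be made to act by a power.} Put $w=t^{2^k}$, so that $w^2=1$ by \eqref{e.order}. For $a\in A$, the group $T=\df{a,t}$ has $\tau_T\ne0$ by repeated use of Lemma~\ref{lem.her}(a). By Lemma~\ref{lem.her}(b), $T\cap\ker d$ is powerful and is generated by $a$ and $t^2$. It therefore equals $\df a\df{t^2}$ \cite[Corollary 2.8]{ddms}, and so $tat^{-1}\in\df a\df w$. Thus $t$ preserves every subgroup of the abelian group $A/\df w$, and hence acts on it by a single power $v>0$. We may take $v\equiv3\pmod4$, since otherwise $G/\df w$ would have a second liftable character. Write
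\[tat^{-1}=a^v\delta(a),\]
where $\delta\colon A\to\df w$ is a homomorphism with $\delta(w)=1$. If $\delta$ is trivial we are done, so assume it is not.

Let $2^l$ now be the exact power of $2$ dividing $v^{2^{k-1}}-1$, and put $p(a)=a^{2^l}$. As $t^2$ acts on $A$ by the power $v^2$, we find
\[p(a)^2=1,\qquad sas^{-1}=a\,p(a),\qquad (at)^{2^k}=p(a)\,w.\]
We claim that $p$ is trivial on $\ker\delta$. Suppose $\delta(x)=1$ and $p(x)\ne1$. The previous paragraph applies to $xt$ in place of $t$. It gives $tat^{-1}=a^{v'}\delta'(a)$, with $\delta'$ taking values in $\df{p(x)w}$. Then $a\mapsto a^{v-v'}=\delta(a)\delta'(a)$ is non-trivial, with values of order at most $2$. As $A$ has exponent $2^{l+1}$, this map is $p$. So $p(x)=\delta'(x)\in\{1,p(x)w\}$, which is false. This proves the claim.

Choose $y\in A$ with $\delta(y)=w$. By the claim, $A_1=\df{\ker\delta,\,ys}$ is abelian. It has the same order as $A$, and $G=\df{A_1,t}$. Finally,
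\[t(ys)t^{-1}=y^vs^3=(ys)^{v+2^l},\]
and $t$ also acts on $\ker\delta$ by the power $v+2^l$. So $A_1$ has the required properties.
\end{proof}

\subsection*{(b) $\Longrightarrow$ (a)}
We pass from $S$ to an arbitrary finite group $G$ by the usual versality argument; cf.\ \cite[Proposition 2.5]{kr}.

\begin{lem}\label{lem.versal}
Let $E$ be an $S$-Galois algebra over a field $F$. There are a $G$-Galois field extension $L/K$ with $F\subset K$, and a field $K'\supset K$ purely transcendental over $F$, such that $q^0_{L/K}$ and $q_{E/F}$ become isometric over $K'$.
\end{lem}

\begin{proof}
Take $L=F(x_g\mid g\in G)$, $K=L^G$ and $K'=(E\otimes_FL)^S$. By Hilbert's Theorem 90, $K'$ is purely transcendental over $F$. Moreover $L\otimes_{L^S}K'\cong E\otimes_FK'$.
\end{proof}

Assume (b). We may suppose $t\notin\Fr(S)$: otherwise $S=A$, and we can take $u=1$ and any $t$. Complete $t$ to a minimal generating set by elements $a_1,\dots,a_{r-1}\in A$. Choose a prime $p\equiv u\pmod{4|A|}$, and let
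\[F=\bbF_p((X_1))\cdots((X_{r-1})),\]
as in \cite[\S7]{mr}. The maximal pro-$2$ Galois group of $F$ is $\bbZ_2^{r-1}\rtimes\bbZ_2$, with Frobenius acting by $p$. Sending its generators to $a_1,\dots,a_{r-1},t$ gives an $S$-Galois extension $E/F$ with $V=H^1(F)$.

If $u\equiv1\pmod4$, then $S$ is powerful and not elementary abelian, so it has a liftable character. As $H^*(F)$ is the exterior algebra on $V$, we get $\tau\ne0$. If $u\equiv3\pmod4$, the character of order $2$ of $S/A$ is liftable and unramified, so it equals $\eps$. Then $\tau=\pf{-1,X_1,\dots,X_{r-1}}\ne0$. In both cases $r<n$, so $q_{E/F}\notin I^n$ by Proposition~\ref{prop.main}. Lemma~\ref{lem.versal} now yields a $G$-Galois extension in characteristic $p$ with $q^0_{L/K}\notin I^n$. \qed

\section{An application to hyperbolic trace forms}\label{sect.appl}

The groups that admit a non-hyperbolic trace form over a field containing $\sqrt{-1}$ were classified in \cite[Theorem 1.3]{mr}. In positive characteristic we can do this with no assumption on roots of unity.

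\begin{prop}
For a finite group $G$ with Sylow $2$-subgroup $S$, the following are equivalent:

\smallskip
(a) some $G$-Galois extension of fields of odd characteristic has a non-hyperbolic trace form,

\smallskip
(b) $S$ satisfies condition (b) of Theorem~\ref{thm3}, or has an elementary abelian subgroup of index at most $2$.
\end{prop}

\begin{proof}
(b) $\Rightarrow$ (a). The first alternative has just been treated. For the second, let $(\bbZ/2)^j\subset S$ have index $i\le2$, and let $F=\bbF_3((X_1))\cdots((X_j))$. The $S$-Galois algebra induced from $F(\sqrt{X_1},\dots,\sqrt{X_j})$ has trace form $i\,\df{2^j}\df{1,X_1}\cdots\df{1,X_j}$, which is anisotropic. Apply Lemma~\ref{lem.versal}.

(a) $\Rightarrow$ (b). By Lemma~\ref{lem.red} and Theorem~\ref{thm3} we may assume that $G=S$ and that $q$ is similar to a Pfister form. Then $q$ is anisotropic, and hence so is the trace form attached to any subquotient of $G$. Note that $\df{1,1,1}$ is isotropic and $\eps^2=0$.

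By Lemma~\ref{lem.c}, the quartic subextension of a cyclic extension of degree $8$ has trace form $\df{1,d,1,1}$. So $G$ has exponent at most $4$. Also $G$ has no subgroup $\bbZ/4\times\bbZ/4$, whose trace form would contain $\df{c,c}\otimes\df{c',c'}$.

Suppose $\Fr(G)$ is not central. In a quotient where $[\Fr(G),G]=\df z$ has order $2$, some square $g^2$ is conjugate to $g^2z$. The $(-1)$-eigenspace of $z$ is then the orthogonal sum of two isometric eigenspaces of $g^2$. On one of them $g$ has square $-1$. So the sum is divisible by $\df{1,1,1,1}$, a contradiction. Hence $\Fr_2(G)=1$.

Let $x_1,\dots,x_r$ be a basis of $V$. Setting $\eps=1$ identifies the degree $r$ part of $\bbF_2[\eps,x_1,\dots,x_r]/(x_i^2+\eps x_i)$ with the space of functions $G/\Fr(G)\to\bbF_2$. So this space maps to $H^r(K)$. The indicator function of $0$ maps to the symbol of $\rho(V)$, which is non-zero. Hence there is a function $h$ with $h(0)=1$ that is orthogonal to the kernel, for the pairing $\sum_vf(v)h(v)$.

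The kernel contains $f$ and $Qf$ whenever $\deg f\le r-2$ and $Q\in R$. By the duality of Reed--Muller codes, the functions orthogonal to all such $f$ are the affine ones. So $h=1+x$ with $x\in V$, and $Qh$ is affine for each $Q\in R$. If $x\ne0$, then $Qh$ vanishes at $0$ and on the hyperplane $x=1$, so $Qh=0$. Thus $R$ vanishes on $\ker x$, and $\ker x$ is elementary abelian. If $x=0$, then $R$ consists of squares, so $G$ is abelian. It has at most one factor $\bbZ/4$, and (b) follows.
\end{proof}

\section{Is the cyclotomic hypothesis needed?}\label{sect.ex}

One might hope that Theorem~\ref{thm2}, like Theorem~\ref{thm1}, holds over all fields. The unramified extensions of $\bbQ_2$, which underlie Wang's counterexample to Grunwald's theorem, show that it does not.

\begin{prop}
The field $K=\bbQ_2((X))$ has a cyclic extension of degree $16$ whose trace form is not Witt equivalent to the sum of a scaled $4$-fold and a scaled $1$-fold Pfister form.
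\end{prop}

\begin{proof}
For $j=3,4$, let $F_j/\bbQ_2$ be unramified of degree $2^j$, with trace form $q_j$. Then $w_1(q_j)=(5)$. As $H^2(\widehat\bbZ)=0$, Serre's formula gives $w_2(q_j)=(2)(5)$. Hence $q_j\cong\df{2,10,1,\dots,1}$. Since $8=0$ and $2\pf5=0$ in $W(\bbQ_2)$, we get $q_j=\df2\pf5$.

Write $F_4=F_3(\sqrt a)$ and put $L=F_3((X))(\sqrt{aX})$. This is the twist of $F_4((X))/K$ by the quadratic character of $X$, so it is cyclic of degree $16$. Its trace form is
\[\df2q_3+\df X\bigl(q_4-\df2q_3\bigr)=\pf5+\df X\pf{2,5}.\]
The right side is anisotropic of dimension $6$, whereas every $4$-fold Pfister form over $K$ is hyperbolic.
\end{proof}

When (C) fails, we do not know a complete description of $q^0_{L/K}$, nor the list of groups for which it is always similar to a Pfister form.

\end{document}
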